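# Toric Degenerations of Hessenberg Varieties of $GL(n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the banded Hessenberg varieties of a regular semisimple matrix degenerate to normal toric varieties, for every bandwidth and every polarization. The same holds for every unimodal Hessenberg function. A single valuation matches a basis of sections of each line bundle with the lattice points of a rational polytope.

---

The Hessenberg varieties of De Mari and Shayman [DS] form a chain that runs from the permutohedral toric variety to the full flag variety. The flag variety has well-known toric degenerations [GL, Ca]. The corresponding problem for Hessenberg varieties was taken up in [ADGH]: find a valuation with finitely generated value semigroup, and hence a polyhedral Newton–Okounkov body and a toric degeneration. We solve it for the whole chain, and for a larger class of regular semisimple Hessenberg varieties. The eigenvalues are arbitrary distinct numbers, and they stay fixed during the degeneration.

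Notations: the ground field is $\mathbb C$; $G=GL(n)$; $\mathrm{Fl}$ is the variety of flags $V=(V_1\subset\cdots\subset V_n=\mathbb C^n)$; and $S$ is a diagonal matrix with distinct entries. For a divisor $B$, we regard $H^0(B)$ as a space of rational functions.

Given a weakly increasing function $h$ from $\{1,\dots,n\}$ to itself with $h(j)\ge j$, the *Hessenberg variety* is
$$
\mathrm{Hess}(S,h)=\{V\in \mathrm{Fl}\mid SV_j\subseteq V_{h(j)}\text{ for all }j\}.
$$
Adding a scalar to $S$ does not change it, so we take $S$ invertible. The varieties of [DS] are the *banded* ones, with $h(j)=\min(j+d,n)$.

The smallest case that is not already toric shows what to expect. Let $n=3$ and $d=2$, so that $\mathrm{Hess}(S,h)=\mathrm{Fl}$. The condition $SV_1\subset V_2$ cuts out the toric surface of a hexagon. To a section of the line bundle $\mathcal O(a,b)$ we attach its order of vanishing $k$ along this surface, and then the leading weight $\mu$ of its first nonzero coefficient. The pairs that occur are
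$$
0\le k\le\min(a,b),\qquad \mu\text{ a weight of }H^0(\mathrm{Fl},\mathcal O(a-k,b-k)).
$$
For $a=b=1$ these are the $7+1$ lattice points of a pyramid over a hexagon.

In general we have no such list. We show instead that the regular functions on a certain open set attain *every* leading exponent, and that this alone forces the sections of all line bundles to be governed by finitely many linear inequalities. The second statement, Theorem 2, is not specific to Hessenberg varieties.

Section 1 contains the definitions and the two theorems. In Section 2 we prove Theorem 2 by reduction modulo $p$ and a convexity lemma of Thurston. In Section 3 we verify its hypotheses, using varieties of closed galleries and deleting one step of the gallery at a time.

Harada, Horiguchi, Masuda and Park [HHMP] expressed the volume of $\mathrm{Hess}(S,h)$ through faces of the Gelfand–Zetlin polytope. Knutson, Sanchez and Sherman-Bennett [KSS] obtained degenerations to unions of Richardson varieties by letting $S$ vary. The limits constructed here are irreducible. The form of Theorem 2 is modeled on the work of Gross, Hacking, Keel and Kontsevich on cluster varieties [GHKK] (see also [CMMM]), but its proof needs no cluster structure or theta functions.

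## 1. Definitions and main results

### 1.1. Unimodal Hessenberg functions

We always assume that $h(j)>j$ for $j<n$, and we put $d_j=h(j)-j$.

**Proposition (De Mari, Procesi, Shayman [DPS]).** *The variety $\mathrm{Hess}(S,h)$ is smooth and irreducible of dimension $d_1+\cdots+d_{n-1}$, and it is paved by affine spaces.*

In particular its Picard group is free of finite rank.

**Definition.** The function $h$ is *unimodal* if $d_1\le\cdots\le d_k\ge\cdots\ge d_{n-1}$ for some $k$.

**Examples.** Every banded $h$ is unimodal. So is every $h$ with $n\le 5$, apart from $(3,3,5,5,5)$.

### 1.2. Valuations and corners

Let $X$ be an irreducible variety of dimension $l$. Choose a point $y$ on a smooth variety birational to $X$, and ordered local coordinates $x_1,\dots,x_l$ at $y$. For $f\neq0$ regular at $y$, let $v(f)\in\mathbb Z^l$ be the lexicographically least exponent in its Taylor series. This extends to a valuation of $\mathbb C(X)$, which we call a *lexicographic valuation*. It is unchanged if the $x_i$ are multiplied by units.

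For a space of functions $W$, write $v(W)$ for the set of values of its nonzero elements. If $W$ is finite-dimensional, any choice of one element for each value is a basis of $W$.

**Definition.** A rational $l$-form $\omega$ has a *corner* at $y$, in the coordinates $x_1,\dots,x_l$, if
$$
\omega=u\,\frac{dx}{x},\qquad \frac{dx}{x}=\frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dx_l}{x_l},
$$
where $u$ is a unit at $y$.

### 1.3. Toric degenerations

**Theorem 1.** *Let $h$ be unimodal, $X=\mathrm{Hess}(S,h)$ and $l=\dim X$. There is a lexicographic valuation $v$ of $\mathbb C(X)$ such that, for any divisors $B_1,\dots,B_s$ on $X$, the semigroup*
$$
\{(c,m)\in\mathbb Z^s\times\mathbb Z^l\mid m\in v(H^0(c_1B_1+\cdots+c_sB_s))\}
$$
*consists of all the lattice points of a rational polyhedral cone.*

We prove this in Section 3.

**Corollary.** *Let $X$ be as in Theorem 1.*

*(i) For every divisor $B$ there is a rational polytope $\Delta(B)$, possibly empty, such that the lattice points of $k\Delta(B)$ index a basis of $H^0(kB)$ for each $k\geq1$.*

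*(ii) If $B$ is ample, there is a flat projective family over $\mathbb A^1$ whose nonzero fibers are isomorphic to $X$ and whose zero fiber is the normal toric variety of $\Delta(B)$.*

*(iii) The Cox ring of $X$ is finitely generated.*

*Proof.* For (i), take $s=1$ and slice the cone at $c=1$. The slice is bounded because each $H^0(kB)$ is finite-dimensional.

For (ii), we use Anderson's theorem [An]: if the value semigroup $\Gamma$ of the section ring of an ample divisor is finitely generated, then such a family exists with zero fiber $\operatorname{Proj}\mathbb C[\Gamma]$. Here $\Gamma$ is the set of lattice points in the cone over $\Delta(B)$.

For (iii), let $B_1,\dots,B_s$ be a basis of the Picard group, and choose finitely many sections whose degrees and values generate the semigroup. Their monomials attain every value in every degree, so they span the Cox ring. ∎

**Remarks.** (a) By Harada and Kaveh [HK], for a sufficiently high multiple $B$ of an ample divisor, $\Delta(B)$ is the image of a completely integrable system on $X$, continuous everywhere and smooth on a dense open set.

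(b) We do not settle the problem for non-unimodal $h$ or for non-semisimple $S$. Nor do we obtain a closed formula for the inequalities of $\Delta(B)$.

### 1.4. A criterion for polyhedrality

**Theorem 2.** *Let $X$ be a smooth irreducible projective variety of dimension $l$, and let $\partial=D_1+\cdots+D_r$ be a sum of distinct prime divisors. Let $\omega$ be a rational $l$-form with $\operatorname{div}\omega=-\partial$. Suppose that $\omega$ has a corner whose valuation satisfies*
$$
v(\mathcal O(X\setminus\partial))=\mathbb Z^l .
$$
*Let $E_1,\dots,E_t$ be distinct prime divisors not contained in $\partial$. Then there are finite sets $\Lambda_1,\dots,\Lambda_r$ of integral linear forms on $\mathbb Z^l\times\mathbb Z^t$ such that, for all $a\in\mathbb Z^r$ and $b\in\mathbb Z^t$,*
$$
v\Big(H^0\big(\textstyle\sum a_jD_j+\sum b_iE_i\big)\Big)
=\{m\in\mathbb Z^l\mid \lambda(m,b)\le a_j\text{ for all }j\text{ and }\lambda\in\Lambda_j\}.
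$$

## 2. Proof of Theorem 2

For $\mu=(m,b)\in\mathbb Z^l\times\mathbb Z^t$, let $\mathcal F(\mu)$ be the set of nonzero rational functions $f$ such that
$$
v(f)=m,\qquad \operatorname{div}f+\textstyle\sum b_iE_i\ge0\ \text{ on }X\setminus\partial .
$$
Then $\mathcal F(\mu)\mathcal F(\mu')\subseteq\mathcal F(\mu+\mu')$. The *pole vector* $\pi(f)\in\mathbb Z^r$ has entries $\pi_j(f)=-\operatorname{ord}_{D_j}f$. Vectors are compared and rounded entry by entry.

We will show that $\mathcal F(\mu)$ has a least pole vector, and that each entry of this vector is a maximum of finitely many linear forms in $\mu$.

### 2.1. The Cartier operator

In this subsection only, $X$ is a smooth irreducible variety over an algebraically closed field of characteristic $p$. Let $z_1,\dots,z_l$ be a separating transcendence basis of its function field. Every rational $l$-form has a unique expansion
$$
\eta=\Big(\sum_{\alpha\in\{0,\dots,p-1\}^l}g_\alpha^p\,z^\alpha\Big)\frac{dz}{z}.
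$$
The *Cartier operator* $C\eta=g_0\,dz/z$ does not depend on the choice of $z$. See [BK, §1.3].

**Lemma 1.** *(i) For every prime divisor $P$,*
$$
\operatorname{ord}_P\eta+1\le p\,(\operatorname{ord}_P C\eta+1).
$$
*(ii) If $\omega$ has a corner with valuation $v$, and $v(f)=pm$, then $C(f\omega)/\omega$ is nonzero and has value $m$.*

*Proof.* (i) Let $z_1$ be a local equation of $P$, and let $z_2,\dots,z_l$ restrict to a separating transcendence basis on $P$. Then $dz/z$ has a simple pole along $P$. The terms $g_\alpha^pz^\alpha$ of least order all have the same $\alpha_1$. Their leading coefficients cannot cancel, because the monomials $z_2^{\alpha_2}\cdots z_l^{\alpha_l}$ are linearly independent over the $p$th powers of functions on $P$. Hence the order of the sum is at most $p\operatorname{ord}_Pg_0$.

(ii) Write $\omega=u\,dx/x$ and $fu=\sum g_\alpha^px^\alpha$. The values $p\,v(g_\alpha)+\alpha$ of the nonzero terms are distinct modulo $p$, so the least of them equals $v(fu)=pm$. It must come from $\alpha=0$. Thus $C(f\omega)/\omega=g_0/u$ has value $m$. ∎

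### 2.2. Rounding

We return to the setting of Theorem 2.

**Lemma 2.** *Every $\mathcal F(\mu)$ is nonempty.*

*Proof.* Choose $l$ functions in $\mathcal O(X\setminus\partial)$ whose values form a basis of $\mathbb Z^l$. They are algebraically independent, but their restrictions to $E_i$ are not. So there is a nonzero $g\in\mathcal O(X\setminus\partial)$ vanishing on every $E_i$. Take $N\ge0$ with $N+b_i\ge0$ for all $i$, and multiply $g^N$ by an element of $\mathcal O(X\setminus\partial)$ of value $m-Nv(g)$. ∎

**Lemma 3.** *If $k\ge1$ and $f\in\mathcal F(k\mu)$, there is $g\in\mathcal F(\mu)$ with $\pi(g)\le\lfloor\pi(f)/k\rfloor$.*

*Proof.* Put
$$
B=\sum_j\lfloor\pi_j(f)/k\rfloor D_j+\sum_i b_iE_i .
$$
Choose a basis $g_1,\dots,g_N$ of $H^0(B)$ with distinct values. We must show that one of these values is $m$.

(a) Fix $f_0\in\mathcal F(\mu)$. For a prime $p$, write $p=kk'+k''$ with $0\le k''<k$, and set
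$$
f_p=f^{k'}f_0^{k''}\in\mathcal F(p\mu).
$$
As $p$ grows, $\pi(f_p)/p$ tends to $\pi(f)/k$. Therefore
$$
\lfloor\pi(f_p)/p\rfloor\le\lfloor\pi(f)/k\rfloor\qquad\text{for all large }p.
$$

(b) Spread out $X$, $\omega$, the corner, the divisors, and the functions $f,f_0,g_1,\dots,g_N$ over a finitely generated subring of $\mathbb C$. After inverting one element of that ring, every geometric fiber has the following properties.

- The fiber is smooth and irreducible, and $\omega$ still has the given corner.
- The prime divisors $D_j$, $E_i$ and those in the divisors of $f$ and $f_0$ remain prime and distinct. The divisors of $\omega,f,f_0$ are given by the same formulas.
- The functions $g_1,\dots,g_N$ form a basis of $H^0(B)$, by generic base change.
- The values of $f,f_0,g_1,\dots,g_N$ are unchanged.

For the last property, a value is computed by dividing by a power of $x_1$, restricting to $x_1=0$, dividing by a power of $x_2$, and so on until a nonzero constant remains. This involves only finitely many identities.

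Choose a fiber whose characteristic $p$ is large enough for (a).

(c) On this fiber let $g=C(f_p\omega)/\omega$. Lemma 1(ii) gives $v(g)=m$.

Along $D_j$ the form $\omega$ has order $-1$, so Lemma 1(i) gives $\operatorname{ord}_{D_j}f_p\le p\operatorname{ord}_{D_j}g$. Hence $\pi_j(g)\le\lfloor\pi_j(f)/k\rfloor$.

Let $P$ be any other prime divisor, with coefficient $\beta$ in $B$. Then $\operatorname{ord}_P\omega=0$ and $\operatorname{ord}_Pf_p\ge-p\beta$. Lemma 1(i) gives $-p\beta+1\le p(\operatorname{ord}_Pg+1)$, so $\operatorname{ord}_Pg\ge-\beta$.

Thus $g$ is a nonzero linear combination of the reductions of $g_1,\dots,g_N$. Their values are distinct, so $m=v(g_i)$ for some $i$. ∎

### 2.3. Least pole vectors

**Lemma 4.** *Each set $\pi(\mathcal F(\mu))$ has a least element $\psi(\mu)$. Moreover,*
$$
\psi(\mu+\mu')\le\psi(\mu)+\psi(\mu'),\qquad \psi(k\mu)=k\psi(\mu)\quad(k\ge1).
$$

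*Proof.* (a) We first show that $\pi\ge0$ on $\mathcal F(0)$. Suppose that $f\in\mathcal F(0)$ has $\pi_j(f)<0$. Lemma 3, with $\mu=0$ and $k$ large, gives $g\in\mathcal F(0)$ with $\pi(g)\le0$ and $\pi_j(g)<0$. This is a nonzero regular function on $X$ vanishing on $D_j$, which is impossible.

Multiplying by a fixed element of $\mathcal F(-\mu)$ now shows that $\pi$ is bounded below on $\mathcal F(\mu)$.

(b) Choose $f\in\mathcal F(\mu)$ minimizing $\sum_j\pi_j(f)$. Suppose that $f'\in\mathcal F(\mu)$ has $\pi_j(f')<\pi_j(f)$ for some $j$. Lemma 3, applied to $f^{k-1}f'$, gives $g\in\mathcal F(\mu)$ with
$$
\pi(g)\le\pi(f)+\lfloor(\pi(f')-\pi(f))/k\rfloor .
$$
For large $k$ the last vector has entries $0$ and $-1$, and its $j$th entry is $-1$. This contradicts the choice of $f$. So $\pi(f)$ is the least element.

(c) Taking products gives subadditivity, and in particular $\psi(k\mu)\le k\psi(\mu)$. Lemma 3 gives the reverse inequality. ∎

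The next lemma is due to Thurston [Th] in the case of seminorms; see also [Sa]. We include a proof because our functions are not symmetric.

**Lemma 5.** *Let $\phi:\mathbb Z^N\to\mathbb Z$ be subadditive, with $\phi(k\mu)=k\phi(\mu)$ for $k\ge1$. Then $\phi$ is the maximum of finitely many integral linear forms.*

*Proof.* Call such a function *sublinear*, and let $e_1,\dots,e_N$ be the standard basis. A linear form $\lambda\le\phi$ satisfies $-\phi(-e_i)\le\lambda(e_i)\le\phi(e_i)$, so only finitely many such forms are integral. Given $\mu$, we must find one with $\lambda(\mu)=\phi(\mu)$.

The integers $\phi(k\mu+\nu)-k\phi(\mu)$ decrease weakly with $k$ and are at least $-\phi(-\nu)$. Let $\phi_\mu(\nu)$ be their eventual value. Then $\phi_\mu$ is sublinear, $\phi_\mu\le\phi$, and $\phi_\mu(\pm\mu)=\pm\phi(\mu)$.

Repeat this operation at $e_1,\dots,e_N$ in turn, and call the result $\lambda$. If a sublinear function takes opposite values at $\pm\nu$, then any smaller sublinear function agrees with it at $\pm\nu$. Hence $\lambda(\mu)=\phi(\mu)$ and $\lambda(-e_i)=-\lambda(e_i)$ for all $i$. Subadditivity gives $\lambda(\nu)\le\sum\nu_i\lambda(e_i)$. Equality holds because $\lambda(\nu)+\lambda(-\nu)\ge0$. ∎

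**Proof of Theorem 2.** By Lemma 4, the vector $m$ is the value of an element of $H^0(\sum a_jD_j+\sum b_iE_i)$ exactly when $\psi(m,b)\le a$. Apply Lemma 5 to each entry of $\psi$. ∎

## 3. Proof of Theorem 1

### 3.1. Closed galleries

Let $\mathbf i=(i_1,\dots,i_l)$ be a word in the letters $1,\dots,n-1$. A *gallery* of type $\mathbf i$ is a sequence of flags $(F^0,\dots,F^l)$ such that $F^j_i=F^{j-1}_i$ for $i\ne i_j$. The galleries form a tower $Z_{\mathbf i}$ of $\mathbb P^1$-bundles over $\mathrm{Fl}$. Its fibers are Bott–Samelson varieties, in Magyar's description by configurations of subspaces [Mg]. Define
$$
Y_{\mathbf i}=\{F^l=SF^0\}\subset Z_{\mathbf i},\qquad
D_j=\{F^{j-1}=F^j\}\subset Y_{\mathbf i},\qquad
Y^\circ_{\mathbf i}=Y_{\mathbf i}\setminus\bigcup_jD_j .
$$
These varieties go back to Lusztig [Lu]. For their geometry, including facts of the kind collected in Lemma 6, see also [BHL]. We allow $Y_{\mathbf i}$ and the $D_j$ to be disconnected. Let $y\in Y_{\mathbf i}$ be the constant gallery at the coordinate flag.

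Let $L^j_i$ be the class of $\det(F^j_i)^*$ on $Y_{\mathbf i}$, so that $L^j_0=L^j_n=0$. Multiplication by $S$ shows that $L^l_i=L^0_i$.

**Lemma 6.** *The variety $Y_{\mathbf i}$ is smooth of pure dimension $l$, and $\sum D_j$ is a simple normal crossings divisor. Deleting the $j$th letter of $\mathbf i$ gives the word whose variety of closed galleries is $D_j$. With $i=i_j$, we have*
$$
D_j\sim L^{j-1}_i+L^j_i-L^j_{i-1}-L^j_{i+1},\qquad\qquad K_{Y_{\mathbf i}}+\sum_jD_j\sim0 .
$$

*Proof.* (a) The graph of $S$ in $\mathrm{Fl}\times\mathrm{Fl}$ is transverse to every $G$-orbit. At a flag with stabilizer $\mathfrak b$, this says that
$$
(1-\operatorname{Ad}S^{-1})\mathfrak g+\mathfrak b=\mathfrak g .
$$
A matrix orthogonal to the left side under the trace form is both diagonal and nilpotent, so it is zero.

The divisors $F^{j-1}=F^j$ on $Z_{\mathbf i}$ have simple normal crossings, and all their intersections are $G$-stable. On $Z_{\mathbf i}$ and on each intersection, the map $(F^0,F^l)$ is therefore transverse to the graph. This proves the geometric assertions.

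(b) The divisor $D_j$ is the zero locus of the map of line bundles
$$
F^{j-1}_i/F^j_{i-1}\longrightarrow F^j_{i+1}/F^j_i ,
$$
which gives its class.

The normal bundle of $Y_{\mathbf i}$ is the pullback of the tangent bundle of $\mathrm{Fl}$ under $F^0$. By adjunction, $-K_{Y_{\mathbf i}}$ is the sum of the relative tangent classes of the tower:
$$
-K_{Y_{\mathbf i}}\sim\sum_j\big(2L^j_{i_j}-L^j_{i_j-1}-L^j_{i_j+1}\big).
$$
This differs from $\sum D_j$ by $\sum_j(L^j_{i_j}-L^{j-1}_{i_j})=\sum_i(L^l_i-L^0_i)=0$. ∎

Call two words *equivalent* if they are related by braid relations and cyclic rotations. Equivalent words have isomorphic $Y^\circ$. A rotation even gives an isomorphism of the varieties $Y$, namely
$$
(F^0,\dots,F^l)\mapsto(F^1,\dots,F^l,SF^1),
$$
which preserves $y$ and permutes the $D_j$. For braid relations we use a standard consequence of the Bruhat decomposition. Over a reduced word for $w$, the galleries with distinct consecutive flags map isomorphically, by their endpoints, onto the $G$-orbit $O_w$ of pairs of flags in relative position $w$.

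### 3.2. Affine open sets

Write $\delta[a,b]=(a,a+1,\dots,b)$ and $\delta_k=\delta[1,k]$.

**Definition.** A *block word* is a concatenation $\delta_{k_1}\cdots\delta_{k_q}$ in which some $k_r$ equals $n-1$.

We prove affineness by finding an ample divisor supported on the complement, as Deligne and Lusztig did for their varieties [DL, §9].

**Lemma 7.** *Let $\mathbf i=\delta_{k_1}\cdots\delta_{k_q}$ be a block word of length $l$, with $q\ge2$ and $k_q=\min_r k_r$. Then $Y_{\mathbf i}\setminus(D_1\cup\cdots\cup D_{l-1})$ is affine.*

*Proof.* (a) Consider the pairs $(j,i)$ with $j\in\mathbb Z/l$ and $1\le i<n$. Identify $(j-1,i)$ with $(j,i)$ whenever $i\ne i_j$, and call the classes *chambers*. Each chamber $c$ has a well-defined class $L_c$. Choosing one subspace from each chamber embeds $Y_{\mathbf i}$ in a product of Grassmannians. So any combination of all the $L_c$ with positive coefficients is ample.

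Write the formula of Lemma 6 as $D_j\sim\sum_cM_{jc}L_c$. It suffices to find real numbers $a_1,\dots,a_{l-1}\ge0$ with $\sum_{j<l}a_jM_{jc}>0$ for every $c$. Indeed, by perturbing and scaling we may then make all the $a_j$ positive integers, and the complement of an effective ample divisor is affine.

By linear programming duality (Ville's theorem), such numbers exist provided that the system
$$
\xi_c\ge0\quad\text{for all }c,\qquad \sum_cM_{jc}\xi_c\le0\quad\text{for }j<l
$$
has only the zero solution. We now check this.

(b) Let $\xi^{(r)}_i$ be the entry of a solution at the chamber of the $i$-dimensional subspace after $r$ blocks. Then $\xi^{(q)}_i=\xi^{(0)}_i$, and $\xi^{(r)}_i=\xi^{(r-1)}_i$ for $i>k_r$. Put $\xi^{(r)}_0=\xi^{(r)}_n=0$ and
$$
\epsilon^{(r)}_i=\xi^{(r-1)}_{i+1}-\xi^{(r)}_i .
$$
The inequality for the letter $i$ of the $r$th block reads $\epsilon^{(r)}_{i-1}\le\epsilon^{(r)}_i$. With $k=k_q$, we get
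$$
0\le\xi^{(r-1)}_1=\epsilon^{(r)}_0\le\epsilon^{(r)}_1\le\cdots ,\tag{$*$}
$$
where the chain ends at index $k_r$ if $r<q$, and at index $k-1$ if $r=q$.

(c) We show by descending induction that $\xi^{(r)}_i=0$ for all $r$ and all $i>k$. This holds for $i=n$. Suppose that it holds for $i+1$, where $i>k$. A block with $k_r\ge i$ has $r<q$, and $(*)$ forces $\xi^{(r)}_i=0$. Every other block leaves this entry unchanged. Since some block has $k_r=n-1$, periodicity proves the claim for $i$.

(d) Let $1\le r<q$. Since $k_r\ge k$, we have $0\le\epsilon^{(r)}_k=-\xi^{(r)}_k$, so both terms vanish. For the last block it follows that
$$
\epsilon^{(q)}_{k-1}=\xi^{(q-1)}_k-\xi^{(q)}_{k-1}\le0 .
$$
By $(*)$, we now have $\epsilon^{(r)}_i=0$ for every $r$ and $0\le i<k$. That is, $\xi^{(r-1)}_{i+1}=\xi^{(r)}_i$ in this range. Ascending induction from $\xi^{(r)}_0=0$ gives $\xi^{(r)}_i=0$ for all $i\le k$. ∎

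### 3.3. Values of regular functions

Local equations of $D_1,\dots,D_l$ are coordinates at $y$. Each ordering of these divisors therefore defines a lexicographic valuation on the component of $Y_{\mathbf i}$ through $y$.

**Proposition.** *For every block word $\mathbf i$ of length $l$, the $D_j$ can be ordered so that every element of $\mathbb Z^l$ is the value of a regular function on $Y^\circ_{\mathbf i}$.*

*Proof.* We use induction on $l$.

(a) Let $\mathbf i=\delta_{n-1}$. A point of $Y^\circ_{\mathbf i}$ is a flag with $V_{i+1}=V_i+SV_i$ for all $i$. It is determined by $V_1$, which can be any line with all coordinates nonzero. So $Y^\circ_{\mathbf i}$ is a free orbit of the diagonal torus modulo scalars, and $Y_{\mathbf i}$ is a smooth toric variety. At the fixed point $y$, the local equations $x_j$ can be taken to be characters. The Laurent monomials $x^m$ then give all values.

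(b) Suppose that there are at least two blocks. After a rotation, the last block is a shortest one. Deleting the last letter leaves a block word $\mathbf i'$. By Lemma 7,
$$
A=Y_{\mathbf i}\setminus(D_1\cup\cdots\cup D_{l-1})
$$
is affine. It contains $D=D_l\cap A=Y^\circ_{\mathbf i'}$ as a smooth closed divisor, with complement $Y^\circ_{\mathbf i}$.

Put $D_l$ first, and order the other divisors by the induction hypothesis. Let $v'$ be the resulting valuation for $\mathbf i'$, and let $x$ be a local equation of $D_l$ at $y$. If $f$ has order $k$ along the component of $D_l$ through $y$, then
$$
v(f)=\big(k,\ v'((f/x^k)|_{D_l})\big).
$$

Fix $(k,m')\in\mathbb Z\times\mathbb Z^{l-1}$. Since $D$ is affine, the line bundle $\mathcal O_A(-kD)|_D$ has a section $\sigma$ that is nonzero on this component. By induction, we can multiply $\sigma$ by a regular function on $D$ so that $v'(\sigma/x^k)=m'$. Since $A$ is affine, $\sigma$ lifts to a section $f$ of $\mathcal O_A(-kD)$. This $f$ is regular on $Y^\circ_{\mathbf i}$ and has value $(k,m')$. ∎

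### 3.4. The word of a Hessenberg function

Let $h$ be unimodal and $q=\max_j d_j$. For $1\le k\le q$, the set $\{j\mid d_j\ge k\}$ is an interval $[a_k,b_k]$. These intervals are nested, and the first is $[1,n-1]$. Since $d_{j+1}\ge d_j-1$ and $d_{n-1}=1$, we have $b_1>b_2>\cdots>b_q$. Define
$$
\mathbf h=\delta[a_1,b_1]\,\delta[a_2,b_2]\cdots\delta[a_q,b_q].
$$
Its length is $l=\sum d_j$, the dimension of $X=\mathrm{Hess}(S,h)$.

**Lemma 8.** *The variety $Y_{\mathbf h}$ is irreducible. The initial flag defines a birational morphism $Y_{\mathbf h}\to X$, which is an open embedding on $Y^\circ_{\mathbf h}$.*

*Proof.* In a gallery of type $\mathbf h$, let $F^{(k)}$ be the flag after $k$ factors. Then $F^{(k)}_i\subset F^{(k-1)}_{i+1}$ for $i\in[a_k,b_k]$, and the other subspaces do not change. If $d_j=k$, we obtain
$$
F^{(q)}_j=F^{(k)}_j\subset F^{(k-1)}_{j+1}\subset\cdots\subset F^{(0)}_{j+k}.
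$$
So the endpoints lie in
$$
O_h=\{(F,F')\mid F'_j\subseteq F_{h(j)}\text{ for all }j\},
$$
and closed galleries map to $X$. The variety $O_h$ is a tower of projective bundles of relative dimension $l$ over $\mathrm{Fl}$.

The permutation $s_{a_k}\cdots s_{b_k}$ has $b_k$ as its only right descent, and all later letters of $\mathbf h$ are smaller than $b_k$. Hence lengths add, and $\mathbf h$ is a reduced word for some $w$. By dimension, $O_w$ is open in $O_h$. Therefore $Y^\circ_{\mathbf h}$ maps isomorphically onto the open subset $\{V\mid (V,SV)\in O_w\}$ of the irreducible variety $X$. By Lemma 6, $Y^\circ_{\mathbf h}$ is nonempty and dense in $Y_{\mathbf h}$. ∎

**Lemma 9.** *The word $\mathbf h$ is equivalent to a block word.*

*Proof.* Consider words $\mathbf a\mathbf t$ with the following properties: $\mathbf a$ is a block word; $\mathbf t$ is a product of factors $\delta[a,b]$ over a decreasing nest of intervals; and every letter of $\mathbf t$ is at most $k$ for every block $\delta_k$ of $\mathbf a$. The word $\mathbf h$ has this form, with $\mathbf a=\delta_{n-1}$.

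Suppose that $\mathbf t$ is nonempty, with first factor $\delta[a,b]$. If $a=1$, transfer this factor to the end of $\mathbf a$.

If $a>1$, write $\mathbf a=\delta_k\mathbf a'$, and let $\mathbf t^-$ be $\mathbf t$ with every letter lowered by one. The braid relations give $(i+1)\,\delta_k=\delta_k\,(i)$ for $1\le i<k$. So we have equivalences
$$
\mathbf a\mathbf t\ \sim\ \mathbf t\,\delta_k\mathbf a'\ \sim\ \delta_k\mathbf t^-\mathbf a'\ \sim\ (\mathbf a'\delta_k)\,\mathbf t^- .
$$

Both operations preserve the stated form and decrease the sum of the letters of $\mathbf t$. Eventually $\mathbf t$ is empty. ∎

**Proof of Theorem 1.** Let $\mathbf i$ be a block word equivalent to $\mathbf h$. By Lemma 8, we may identify $Y^\circ_{\mathbf i}\cong Y^\circ_{\mathbf h}$ with an open subset $U$ of $X$. In particular $Y_{\mathbf i}$ is irreducible and birational to $X$.

Let $\partial$ be the sum of the prime divisors of $X$ that miss $U$. Pushing forward the canonical class formula of Lemma 6 from $Y_{\mathbf h}$ gives $K_X+\partial\sim0$.

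The same lemma provides a form $\omega$ on $Y_{\mathbf i}$ with divisor $-\sum D_j$. It has a corner at $y$. Near every point of the projective variety $Y_{\mathbf i}$, it is a regular function times a wedge of logarithmic differentials. It therefore has at most a simple pole along any prime divisor of $X$. It has no poles on $U$, so $\operatorname{div}_X\omega+\partial$ is effective. This divisor is linearly equivalent to zero, and hence
$$
\operatorname{div}_X\omega=-\partial .
$$

The complement of $U$ in $X\setminus\partial$ has codimension at least two, so the two sets have the same regular functions. Order the $D_j$ as in the Proposition of §3.3. The resulting valuation satisfies $v(\mathcal O(X\setminus\partial))=\mathbb Z^l$.

Apply Theorem 2, taking for the $E_i$ the components of $B_1,\dots,B_s$ that are not contained in $\partial$. The coefficients $(a,b)$ of $\sum c_kB_k$ are integral linear functions of $c$. So the semigroup of Theorem 1 is cut out by finitely many homogeneous integral linear inequalities in $(c,m)$. ∎

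## References

[ADGH] H. Abe, L. DeDieu, F. Galetto and M. Harada, *Geometry of Hessenberg varieties with applications to Newton–Okounkov bodies*, Selecta Math. 24 (2018).

[An] D. Anderson, *Okounkov bodies and toric degenerations*, Math. Ann. 356 (2013).

[BK] M. Brion and S. Kumar, *Frobenius Splitting Methods in Geometry and Representation Theory*, Birkhäuser, 2005.

[BHL] P. Brosnan, J. Hong and D. Lee, *Geometry of regular semisimple Lusztig varieties*, preprint, 2025.

[Ca] P. Caldero, *Toric degenerations of Schubert varieties*, Transform. Groups 7 (2002).

[CMMM] M.-W. Cheung, T. Magee, T. Mandel and G. Muller, *Valuative independence and cluster theta reciprocity*, preprint, 2025.

[DL] P. Deligne and G. Lusztig, *Representations of reductive groups over finite fields*, Ann. of Math. 103 (1976).

[DPS] F. De Mari, C. Procesi and M. A. Shayman, *Hessenberg varieties*, Trans. Amer. Math. Soc. 332 (1992).

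[DS] F. De Mari and M. A. Shayman, *Generalized Eulerian numbers and the topology of the Hessenberg variety of a matrix*, Acta Appl. Math. 12 (1988).

[GL] N. Gonciulea and V. Lakshmibai, *Degenerations of flag and Schubert varieties to toric varieties*, Transform. Groups 1 (1996).

[GHKK] M. Gross, P. Hacking, S. Keel and M. Kontsevich, *Canonical bases for cluster algebras*, J. Amer. Math. Soc. 31 (2018).

[HHMP] M. Harada, T. Horiguchi, M. Masuda and S. Park, *The volume polynomial of regular semisimple Hessenberg varieties and the Gelfand–Zetlin polytope*, Proc. Steklov Inst. Math. 305 (2019).

[HK] M. Harada and K. Kaveh, *Integrable systems, toric degenerations and Okounkov bodies*, Invent. Math. 202 (2015).

[KSS] A. Knutson, M. Sanchez and M. Sherman-Bennett, *Permutahedra, Lusztig varieties, degenerations, and subdivisions*, preprint.

[Lu] G. Lusztig, *Character sheaves I*, Adv. Math. 56 (1985).

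[Mg] P. Magyar, *Schubert polynomials and Bott–Samelson varieties*, Comment. Math. Helv. 73 (1998).

[Sa] M. de la Salle, *On norms taking integer values on the integer lattice*, C. R. Math. Acad. Sci. Paris 354 (2016).

[Th] W. P. Thurston, *A norm for the homology of 3-manifolds*, Mem. Amer. Math. Soc. 59 (1986), no. 339.
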